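# A constructive consistency proof for parameter free $\Sigma^1_2$-comprehension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that Feferman's intuitionistic theory $\mathsf T_0^i$, together with the non-uniform principle $\mathsf{MID}$ of monotone induction, proves the consistency of $\mathsf{ATR}_0$ with parameter free $\Sigma^1_2$-comprehension. It also proves transfinite induction along each provable well-ordering of that theory. Thus monotone induction reaches a stable ordinal without classical logic.

## 1 Introduction

We give a lower bound, at the level of a single stable ordinal, for the strength of $\mathsf T_0^i+\mathsf{MID}$.

Here $\mathsf T_0^i$ is Feferman's explicit mathematics [6] with intuitionistic logic. It has elementary comprehension, join and inductive generation, with induction on $\mathbb N$ and on accessible parts for all formulas. The principle $\mathsf{MID}$ reads:

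> If an operation $f$ sends classes to classes, and $X\subseteq Y$ implies $fX\subseteq fY$, then there is a least class $I$ with $fI\subseteq I$.

The class $I$ is not given as a function of $f$.

The theory $\mathsf T_0^i$ has the strength of $\Delta^1_2\text{-CA}+\mathrm{BI}$, cf. [10]. Feferman [7] asked how much $\mathsf{MID}$ adds. For *classical* logic, Rathjen [12] showed that it adds a great deal. Glaß, Rathjen and Schlüter [8] then located the classical systems at parameter free $\Pi^1_2$-comprehension over $\Sigma^1_2\text{-AC}$, that is, at one stable ordinal. Ordinal analyses of theories at this level are the subject of Rathjen [13] and Arai [1].

For intuitionistic logic, Tupailo [17] treated the *uniform* principle, in which the fixed point is a function of $f$; see the survey [14, §8]. We know of no published lower bound for $\mathsf T_0^i+\mathsf{MID}$ above $\mathsf T_0^i$. The classical argument does not survive negative translation. The translated accessible part has to be obtained from $\mathsf{MID}$, so it is no longer an operation and cannot occur inside another monotone operator.

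As in [1], $\Sigma^{1-}_2\text{-CA}$ denotes comprehension for $\Sigma^1_2$-formulas without set parameters.

**Definition 1.1.** $\mathsf U$ is the classical theory consisting of $\mathsf{ACA}_0$, $\Sigma^{1-}_2\text{-CA}$ and all $\Pi^1_2$-theorems of $\Pi^1_1\text{-CA}_0$.

The theory $\mathsf U$ contains $\mathsf{ATR}_0+\Sigma^{1-}_2\text{-CA}$. It proves that there is a stable ordinal (Proposition 2.6).

**Theorem 1.2.**

1. Let $\lhd$ be a primitive recursive relation such that $\mathsf U\vdash\mathrm{WF}(\lhd)$. Then $\mathsf T_0^i+\mathsf{MID}$ proves that every number is $\lhd$-accessible.
2. $\mathsf T_0^i+\mathsf{MID}$ proves uniform $\Pi^0_2$-reflection for $\mathsf U$. In particular it proves the consistency of $\mathsf U$ and every $\Pi^0_2$-theorem of $\mathsf U$.

So the strength of the intuitionistic theory, like that of the classical one, lies between two theories of parameter free $\Sigma^1_2$-comprehension. We do not determine its exact strength. Our base theory contains only the $\Pi^1_2$-part of $\Pi^1_1\text{-CA}_0$, and whether the intuitionistic and classical theories are equally strong remains open.

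The proof uses no ordinal notations, and no result of [1] or [13]. It passes through a sentence $(\mathrm{Tow})$ asserting the existence of a *tower* (Definition 2.3). Roughly, a tower is an ordinal such that no new $\Sigma^1_2$-sentence acquires a witness for a long stretch above it. Let $\Pi^1_1\text{-CA}$ denote $\Pi^1_1\text{-CA}_0$ with induction for all formulas.

**Theorem 1.3.** $\Pi^1_1\text{-CA}+(\mathrm{Tow})$ proves the following. If $B$ is a true $\Pi^1_2$-sentence, then every $\Pi^1_1$-sentence provable in $\mathsf{ACA}_0+\Sigma^{1-}_2\text{-CA}+B$ is true.

**Theorem 1.4.** Let $\lhd$ be primitive recursive. If $\Pi^1_1\text{-CA}+(\mathrm{Tow})\vdash\mathrm{WF}(\lhd)$, then $\mathsf T_0^i+\mathsf{MID}$ proves that every number is $\lhd$-accessible.

Section 2 proves Theorem 1.3. It uses Shoenfield trees and boundedness to replace a $\Pi^1_2$-axiom by finitely many applications of it. Related reductions occur in [2, 11].

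Section 3 derives from $\mathsf{MID}$ a recursion theorem for non-monotone operators along a relation which need not be well founded. The classical simulation of non-monotone by monotone induction goes back to Harrington and Kechris [9], and was used in [12].

Section 4 shows that accessibility may be established by classical reasoning about descending sequences. This is forcing with a modified falsity, as in Buchholz's chapter of [4] and in [3, 5].

Section 5 contains the main construction. We run through the $\Sigma^1_2$-sentences, and for each we either assume that it has no witness or begin to list one. An infinite run would produce a tower. Hence, under the hypothesis of Theorem 1.4, runs accompanied by a $\lhd$-descending sequence are well founded. In the ensuing induction, the branch that lists a witness proves exactly what the other branch assumes. This step resembles Buchholz's $\widetilde\Omega$-rule [4].

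We write IH for the induction hypothesis.

## 2 Towers

This section is classical. Unless otherwise stated we work in $\Pi^1_1\text{-CA}$, and use standard facts from [16].

### 2.1 Shoenfield trees

A *relation* is a set of numbers with a binary relation $\prec$ on it, not necessarily transitive. In trees and forests, $b\prec a$ means that $b$ is a child of $a$. A *morphism* is a map preserving $\prec$.

We write $\rho\le\tau$ if there is a morphism to $\tau$ from the forest of nonempty finite descending sequences of $\rho$. The following facts are standard.

- The relation $\le$ is $\Sigma^1_1$ and transitive. If $\rho\le\tau$ and $\tau$ is well founded, then so is $\rho$.
- A morphism $\rho\to\tau$ gives $\rho\le\tau$. The converse holds when $\rho$ is a forest.
- For well-founded relations, $\rho\le\tau$ iff $|\rho|\le|\tau|$, where $|\rho|=\sup\{\mathrm{rank}(a)+1:a\in\rho\}$.

**Definition 2.1.** Let $T_e$ be the tree of finite sequences $s$ such that machine $e$ with oracle $s$ does not halt within $lh(s)$ steps. Queries outside $s$ diverge.

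For a finite or infinite sequence $f$, the forest $F(f)$ has the domain of $f$ as its set of nodes. The node $h$ is a child of $h'$ iff $h'<h$ and $(f(h))_0=h'+1$. A *solution* of $e$ is a path $f$ through $T_e$ such that $F(f)$ is well founded.

The *Shoenfield tree* $\mathrm{Sh}_e(\tau)$ consists of the sequences $\langle(x_h,\ell_h)\rangle_{h<n}$ such that $s=\langle x_h\rangle_{h<n}\in T_e$ and $h\mapsto\ell_h$ is a morphism $F(s)\to\tau$. The $\ell_h$ are called *labels*.

Thus $\mathrm{Sh}_e(\tau)$ has a path iff $F(f)\le\tau$ for some path $f$ through $T_e$.

**Lemma 2.2.**

1. For each $\Sigma^1_2$-formula $\varphi(n)$ without set parameters there is a primitive recursive function $e_\varphi$ such that $\mathsf{ACA}_0$ proves: $\varphi(n)$ iff $e_\varphi(n)$ has a solution.
2. If $\rho\le\tau$, then $\mathrm{Sh}_e(\rho)\le\mathrm{Sh}_e(\tau)$.
3. Let $\varphi(\rho,Q)$ be $\Sigma^1_1$ with no further set parameters, where $\rho$ ranges over nonempty relations and $Q$ over trees of finite sequences. Suppose that $\varphi(\rho,Q)\wedge\mathrm{WF}(\rho)$ always implies $\mathrm{WF}(Q)$. Then there is an $e$ without solutions such that $\varphi(\rho,Q)$ always implies $Q\le\mathrm{Sh}_e(\rho)$.

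**Proof.** (1) Write $\varphi(n)$ as $\exists g\,\mathrm{WF}(S(n,g))$, with $S(n,g)$ a tree primitive recursive in $g$. Put $f(h)=\langle p,g(h)\rangle$. Here $p-1$ codes the parent of $h$ if $h$ codes a nonempty member of $S(n,g)$, and $p=0$ otherwise. The functions $f$ of this form make up a $\Pi^0_1$-class, uniformly in $n$. The forest $F(f)$ is $S(n,g)$ together with isolated nodes.

(2) Let $\lambda$ witness $\rho\le\tau$. Replace each label $\ell_h$ by the value of $\lambda$ at the sequence of labels on the chain from a root down to $h$. This is a morphism of Shoenfield trees.

(3) Write $\varphi$ as $\exists g\,\psi(\rho,Q,g)$ with $\psi\in\Pi^0_1$. Consider functions
$$f(h)=\langle p(h),\rho(h),Q(h),g(h),q(h)\rangle,$$
where sets are identified with characteristic functions. Machine $e$ searches for a violation of one of the following conditions:

- $\psi(\rho,Q,g)$ holds;
- $p$ codes, as in (1), the forest of descending sequences of $\rho$;
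- $q$ is a path through $Q$.

By assumption $e$ has no solution.

Now let $\psi(\rho,Q,g)$ hold. Each node $q\in Q$, combined with the initial segments of $p,\rho,Q,g$ of the same length, gives a node of $T_e$. Label $h$ by the last element of the descending sequence coded by $h$, or by a fixed element of $\rho$ if $h$ codes none. This is a morphism $Q\to\mathrm{Sh}_e(\rho)$. $\Box$

**Definition 2.3.** A *tower* is a set $X$ together with nonempty well-founded relations $\tau_0\le\tau_1\le\cdots$ such that

- **(T1)** if $e\notin X$, then $\mathrm{Sh}_e(\tau_0)$ has a path;
- **(T2)** if $e\in X$, then $\mathrm{Sh}_e(\tau_i)\le\tau_{i+1}$ for all $i$.

An *$l$-tower* is defined in the same way with only $\tau_0,\dots,\tau_l$, and with (T2) for $i<l$. The sentence $(\mathrm{Tow})$ says that a tower exists.

By (T1), every $e$ without solutions belongs to $X$.

### 2.2 Proof of Theorem 1.3

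Let $B$ be a true $\Pi^1_2$-sentence. Suppose that $\mathsf{ACA}_0+\Sigma^{1-}_2\text{-CA}+B$ proves $\forall G\,\theta(G)$, with $\theta$ arithmetical. Let $e_B$ be the index given by Lemma 2.2(1) for $\neg B$.

An *$m$-chain over* $(X,\tau_0)$ is a sequence of sets $Y_0,\dots,Y_m$ with the following arithmetical properties.

- $e_B\in X$. The set $Y_0$ codes $X$, $\tau_0$, a set $G$ with $\neg\theta(G)$, and a path through $\mathrm{Sh}_e(\tau_0)$ for each $e\notin X$.
- For $i<m$, the column $(Y_{i+1})_0$ is the Turing jump of $Y_i$. Whenever $e\in X$ and $f=\{a\}^{Y_i}$ is a path through $T_e$, the column $(Y_{i+1})_{\langle e,a\rangle+1}$ is an infinite branch of $F(f)$.

Let $C(m,l)$ say that there is no $l$-tower $(X,\tau_0,\dots,\tau_l)$ with an $m$-chain over $(X,\tau_0)$.

**Lemma 2.4.** $C(k,0)$ holds for some $k$.

**Proof.** Otherwise, by the soundness of $\mathsf{ACA}_0$ and compactness, there is a model of $\mathsf{ACA}_0$ with $X,\tau_0,Y_0,Y_1,\dots$ in which $\tau_0$ is well founded and each $Y_0,\dots,Y_k$ is a chain. Keep its numbers, and keep only those sets which the model regards as computable from some $Y_k$. The result is again a model of $\mathsf{ACA}_0$.

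In this submodel each $e\notin X$ has a solution, supplied by $Y_0$. No $e\in X$ has one, by the second clause on chains. By Lemma 2.2(1) the submodel satisfies $\Sigma^{1-}_2\text{-CA}$ and $B$. It also satisfies $\neg\theta(G)$, a contradiction. $\Box$

**Lemma 2.5.** $C(m+1,l)$ implies $C(m,l+2)$.

**Proof.** Given $X$ and $Y$, define forests $F_t$ as follows. If $t=\langle e,a\rangle$, $e\in X$ and $f=\{a\}^Y$ is a path through $T_e$, let $F_t=F(f)$. Otherwise let $F_t$ be an infinite chain.

Let $Q(X,Y)$ be the tree of attempts to build branches through all the $F_t$. At step $h$ one chooses a node of $F_h$, and for each $t<h$ a child of the node last chosen in $F_t$. This tree is arithmetical in $X,Y$. A path through $Q(X,Y_m)$ extends an $m$-chain to an $(m+1)$-chain.

Let $\varphi(\rho,Q)$ say that there are $X$, relations $\tau_0,\dots,\tau_l$ with $\tau_l=\rho$, and an $m$-chain over $(X,\tau_0)$, such that $Q=Q(X,Y_m)$ and all clauses for an $l$-tower other than well-foundedness hold. This is $\Sigma^1_1$ by $\Sigma^1_1$-choice. If $\rho$ is well founded, then so are all the $\tau_i$, and $Q$ is well founded by $C(m+1,l)$. Let $e^*$ be given by Lemma 2.2(3).

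Suppose that $(X,\tau_0,\dots,\tau_{l+2})$ is an $(l+2)$-tower with an $m$-chain, and let $Q=Q(X,Y_m)$. Since $e^*$ has no solution, $e^*\in X$. Hence
$$Q\le\mathrm{Sh}_{e^*}(\tau_l)\le\tau_{l+1}.$$

We claim that $F_t\le Q$ for some $t$. Otherwise every $F_t$ has a node of rank at least $|Q|$, where nodes outside the well-founded part have rank $\infty$. By induction on $\beta\le|Q|$, a node of $Q$ has rank at least $\beta$ whenever the nodes it has last chosen all have rank at least $\beta$. The root of $Q$ would then have rank at least $|Q|$, which is impossible.

For this $t=\langle e,a\rangle$ we have $e\in X$ and $F_t\le\tau_{l+1}$. So $\mathrm{Sh}_e(\tau_{l+1})$ has a path. This contradicts $\mathrm{Sh}_e(\tau_{l+1})\le\tau_{l+2}$. $\Box$

By induction we obtain $C(0,2k)$. Now take a tower. Since $B$ is true, $e_B\in X$. If $\neg\theta(G)$ held for some $G$, then (T1) and $\Sigma^1_1$-choice would give a $0$-chain. Hence $\forall G\,\theta(G)$, and Theorem 1.3 is proved. $\Box$

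### 2.3 A stable ordinal

The following standard observation locates $\mathsf U$. It is not used in the proofs of the theorems. Set theory is interpreted in $\mathsf{ATR}_0$ as in [16, VII.3–4]. In that interpretation well-founded relations have collapses, every $L_\alpha$ exists, and $\Sigma_1$-formulas become $\Sigma^1_2$-formulas.

**Proposition 2.6.** $\mathsf{ATR}_0+\Sigma^{1-}_2\text{-CA}$ proves that there is an ordinal $\mathbb S$ with $L_{\mathbb S}\prec_{\Sigma_1}L_\beta$ for all $\beta\ge\mathbb S$.

**Proof.** For a sentence $\varphi$ let $o(\varphi)$ be the least limit $\alpha$ with $L_\alpha\models\varphi$, if there is one. By condensation $L_{o(\varphi)}$ is pointwise definable. So each ordinal below $o(\varphi)$ is named by $\varphi$ and a defining formula.

The names and their ordering are $\Sigma_1$ without parameters, hence form a set. The ordering is well founded, and its collapse is $\mathbb S=\sup_\varphi o(\varphi)$.

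Let $a\in L_{\mathbb S}$ and $L_\beta\models\exists x\,\delta(x,a)$, with $\delta\in\Delta_0$. The set $a$ is definable in some $L_{o(\varphi)}$. Let $\psi$ say that $L_{o(\varphi)}$ exists and that its element so defined satisfies $\exists x\,\delta$. Then $L_{\beta+\omega}\models\psi$, and $L_{o(\psi)}\subseteq L_{\mathbb S}$ contains a witness. $\Box$

## 3 Recursion from monotone induction

From now on we work in $\mathsf T_0^i+\mathsf{MID}$. All classes are classes of numbers, and tuples are coded. Equality of classes is extensional. A construction is *uniform* if it is given by an operation on names of classes.

For a class $A$ with a relation, $\mathrm{Acc}(A)$ is its accessible part. We call $A$ *well founded* if $A\subseteq\mathrm{Acc}(A)$. A class with a morphism into a well-founded class is well founded.

Fix a primitive recursive transitive relation $<$, and let $\le$ be its reflexive closure. For a class $X$ of numbers and a class $Z$ of pairs, put
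$$X{\restriction}b=\{a\in X:a<b\},\qquad Z{\restriction}b=\{(a,z)\in Z:a<b\},\qquad Z_b=\{z:(b,z)\in Z\}.$$
Let $\mathrm{supp}(Z)=\{b:\exists z\,(z\in Z_b)\}$. By transitivity, $X{\restriction}b$ is well founded iff $X{\restriction}b\subseteq\mathrm{Acc}(X)$.

**Definition 3.1.** An operation $\Gamma$ on classes of pairs is *causal* if $Z{\restriction}b=Z'{\restriction}b$ implies $\Gamma(Z)_b=\Gamma(Z')_b$.

The class $Z$ is *exact at* $a$ if $Z_a=\Gamma(Z)_a$, and *exact below* $b$ if it is exact at every $a<b$. It is a *partial solution* if $\mathrm{supp}(Z)$ is well founded and $Z$ is exact at and below each element of $\mathrm{supp}(Z)$.

**Theorem 3.2.** Let $\Gamma$ be causal. Suppose that $\mathrm{supp}(\Gamma(Z))$ is well founded for every partial solution $Z$. Then there is a class $Z=\Gamma(Z)$ with well-founded support.

**Proof.** For each class $X$ we obtain uniformly a class $Z^X$ whose support is contained in $\mathrm{Acc}(X)$ and which is exact at each element of $\mathrm{Acc}(X)$. Indeed, the recursion theorem gives an operation $t$ with
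$$t(b)\simeq\Gamma\Big(\sum_{a\in X\restriction b}t(a)\Big)_b,$$
where the sum is a join. By induction, $t(b)$ is a class for each $b\in\mathrm{Acc}(X)$. Let $Z^X$ be the join of these classes.

We need the following uniqueness property.

$(*)$ If $Z$ is exact below $b$, $Y{\restriction}b$ is well founded and $\mathrm{supp}(Z{\restriction}b)\subseteq Y$, then $Z^Y{\restriction}b=Z{\restriction}b$.

Both sides have support in $Y$, so it suffices to use induction on $a\in Y{\restriction}b$. IH gives $Z^Y{\restriction}a=Z{\restriction}a$. Hence $Z^Y_a=\Gamma(Z^Y)_a=\Gamma(Z)_a=Z_a$.

Define an operation $\Theta$ by
$$b\in\Theta(X)\iff\Big(X{\restriction}b\subseteq\mathrm{Acc}(X)\ \to\ Z^X\text{ is exact below }b\ \wedge\ b\in\mathrm{supp}(\Gamma(Z^X))\Big).$$
The condition is elementary in classes obtained uniformly from $X$.

*The operation $\Theta$ is monotone.* Let $X\subseteq Y$ and $b\in\Theta(X)$, and assume that $Y{\restriction}b$ is well founded. Then so is $X{\restriction}b$. Hence $Z^X$ is exact below $b$, and $b\in\mathrm{supp}(\Gamma(Z^X))$. By $(*)$, $Z^Y{\restriction}b=Z^X{\restriction}b$. Causality transfers both conclusions to $Z^Y$.

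Let $I$ be given by $\mathsf{MID}$, so that $I=\Theta(I)$. Put $Z=Z^I$ and $P=\mathrm{supp}(\Gamma(Z))$. If $b\in\mathrm{Acc}(I)$, then $b\in\Theta(I)$ shows that $Z$ is exact below $b$. Thus $Z$ is a partial solution, and $P$ is well founded.

*We show $P\subseteq\mathrm{Acc}(I)$ by induction on $P$.* Let $b\in P$ and $P{\restriction}b\subseteq\mathrm{Acc}(I)$. For $a<b$, if either $Z_a$ or $\Gamma(Z)_a$ is inhabited, then $a\in\mathrm{Acc}(I)$. So $Z$ is exact below $b$, and $\mathrm{supp}(Z{\restriction}b)=P{\restriction}b$. Put
$$C=\{a: a<b\to a\in P\}.$$
Then $C{\restriction}b=P{\restriction}b$ is well founded, and $(*)$ gives $Z^C{\restriction}b=Z{\restriction}b$.

If $a\in\Theta(C)$ and $a<b$, then $C{\restriction}a$ is well founded. So $\Gamma(Z^C)_a=\Gamma(Z)_a$ is inhabited, and $a\in P$. Therefore $\Theta(C)\subseteq C$, and $I\subseteq C$ by minimality.

It follows that $I{\restriction}b\subseteq P{\restriction}b\subseteq\mathrm{Acc}(I)$. Moreover $b\in\Theta(I)=I$, since $Z$ is exact below $b$ and $b\in P$. Hence $b\in\mathrm{Acc}(I)$.

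Now both $Z$ and $\Gamma(Z)$ have support in $\mathrm{Acc}(I)$, where they agree. $\Box$

## 4 Classical reasoning about descending sequences

Fix a class $P$ and a primitive recursive transitive relation $<$.

The *conditions* are the elements of $P$ and a new element $\infty$ above them. They are preordered by $\le$. Let $\bot(p)$ mean $P{\restriction}p\subseteq\mathrm{Acc}(P)$. This predicate is downward closed. For $p\in P$ it says that $p\in\mathrm{Acc}(P)$. Therefore
$$\forall q\in P\,\big(q<p\to\bot(q)\big)\ \to\ \bot(p).\tag{1}$$

For a predicate $V$ on conditions put
$${\sim}V(p):\iff\forall q\le p\,\big(V(q)\to\bot(q)\big).$$
Call $V$ *regular* if $V={\sim\sim}V$. A *name* is a class $Y$ of pairs all of whose sections $Y_n$ are regular.

Write second order arithmetic with $\wedge,\to,\forall$ and symbols for the primitive recursive functions. The other connectives have their classical definitions. Forcing is defined as follows.

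- $p\Vdash s=t$ iff $s=t$ or $\bot(p)$.
- $p\Vdash t\in Y$ iff $p\in Y_t$.
- $p\Vdash\varphi\to\psi$ iff every $q\le p$ forcing $\varphi$ forces $\psi$.
- Conjunction and the universal quantifiers, over numbers and over names, are interpreted pointwise.

Each formula defines a regular predicate. This is Kripke semantics with stable atoms and with $\bot$ as falsity, so classical logic is sound for it. A formula is *forced* if $\infty$ forces it.

For a proposition $\psi$, let $[\psi]$ be the result of applying ${\sim\sim}$ to the constant predicate $\psi$. Each class $A$ has a name $\check A$ with $\check A_n=[n\in A]$.

A *positive formula* is built from primitive recursive predicates and atoms $t\in A$ by $\wedge$, $\vee$, existential number quantifiers and bounded universal quantifiers. Let $\check\psi$ result from $\psi$ by replacing each $A$ by $\check A$.

**Lemma 4.1.**

1. Each axiom of $\Pi^1_1\text{-CA}$ is forced.
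2. If $\psi,\chi$ are positive and $\forall\vec n\,(\psi\to\chi)$ holds, then $\forall\vec n\,(\check\psi\to\check\chi)$ is forced.
3. If $A$ is well founded under a primitive recursive relation, then $\mathrm{WF}(\check A)$ is forced.
4. If $\mathrm{WF}(\check P,<)$ is forced, then $P$ is well founded.

**Proof.** (1) The forcing relation of an arithmetical formula is elementary, which gives arithmetical comprehension. Induction on $n$ for $p\Vdash\varphi(n)$ gives the induction scheme.

Over $\mathsf{ACA}_0$ it remains to show that every relation $R$ has a least progressive set. For a class $Y$, let $Y^*$ be the name with sections ${\sim\sim}Y_n$. The operation
$$Y\mapsto\{(n,p):p\Vdash\forall m\,(mRn\to m\in Y^*)\}$$
is monotone. Its least fixed point $W$ is a name, and is forced to be progressive. For any name $Y$, the name of $\{n:\mathrm{Prog}_R(Y)\to n\in Y\}$ is closed under the operation, and so contains $W$. Thus $W$ is forced to be the least progressive set.

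(2) By induction on a positive $\psi$, the predicate $p\Vdash\check\psi$ equals $[\psi]$. For conjunction we use that ${\sim\sim}$ preserves finite intersections of downward closed predicates. For bounded quantifiers we use induction on the bound.

(3) Let $p$ force that $Y$ is progressive on $\check A$. By induction on $a\in A$, $p\Vdash a\in Y$. In the induction step, and in passing to $p\Vdash\check A\subseteq Y$, regularity lets us replace an assumption $b\in\check A$ by $b\in A$.

(4) Let $G$ be the name with
$$G_n={\sim\sim}\{p:n\in P\wedge p\le n\}.$$
Then $G\subseteq\check P$ is forced, and each $q\in P$ forces $q\in G$.

If $p$ forces $G$ to be empty, then $\bot(q)$ holds for all $q<p$ in $P$. So $\bot(p)$ holds by (1). Likewise, if $p\le n\in P$ and $p\Vdash\forall m\,(m<n\to m\notin G)$, then $\bot(p)$ holds by transitivity and (1).

Hence it is forced that $G$ is a nonempty subset of $\check P$ without a minimal element. If $\mathrm{WF}(\check P,<)$ is also forced, then $\bot(\infty)$. $\Box$

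## 5 Lower bounds

Fix a primitive recursive relation $\lhd$ such that
$$\Pi^1_1\text{-CA}+(\mathrm{Tow})\vdash\mathrm{WF}(\lhd).\tag{2}$$

### 5.1 States

From now on the *labels* are $0$ and the positive codes $\langle i,z,e,u,w\rangle$, where $u,w$ are finite sequences. Put
$$\langle i,z,e,u',w'\rangle\prec\langle i,z,e,u,w\rangle$$
if $u'$ and $w'$ extend $u$ and $w$ by one entry each. No other labels are related. For a class $A$ of labels, $\mathrm{Sh}_e(A)$ is formed with this relation.

**Definition 5.1.** A *state* is a finite sequence $y=\langle(d_i,c_i)\rangle_{i<n}$ with $d_i\in\{0,1\}$. It *accepts* $e<n$ if $d_e=0$, and *rejects* $e$ if $d_e=1$. Each $c_i$ consists of a number $a_i$ and a pair $c_i(e)$ for each rejected $e<i$. We require:

- $a_{i+1}\lhd a_i$ whenever $i+1<n$;
- for each rejected $e$, the sequence $u_e(y)=\langle c_i(e)\rangle_{e<i<n}$ belongs to the Shoenfield tree of $e$ over all labels.

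For rejected $e$, let $y[e]$ be the state consisting of the first $e$ entries of $y$ followed by $(0,c_e)$.

For states, put $y'<y$ if $y'$ properly extends $y$, or if $y'\supseteq y[e]$ for some $e$ rejected by $y$.

Thus rejecting $e$ commits all longer states to list a path through a Shoenfield tree of $e$. The labels of that path will be supplied by $y[e]$, the alternative in which $e$ was accepted.

**Lemma 5.2.** The relation $<$ is primitive recursive and transitive.

**Proof.** Let $y''<y'<y$. If $y''$ extends $y'$, then clearly $y''<y$. Otherwise $y''\supseteq y'[e']$ for some $e'$ rejected by $y'$.

Let $r$ be the state $y$ or $y[e]$ that witnesses $y'<y$. If $e'\ge lh(r)$, then $y'[e']$ properly extends $r$. If $e'<lh(r)$, then $y$ rejects $e'$ and $y'[e']=y[e']$. In both cases $y''<y$. $\Box$

For states $w\supseteq y$, let $\pi_y(w)$ be the state obtained from $w$ by setting $d_e=0$ and deleting all entries $c_i(e)$, for every $e\ge lh(y)$.

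For trees $S$ and $T$, let $S\otimes T$ be the tree of pairs of nodes of equal height.

**Definition 5.3.** Let $Z$ be a class of pairs. The following notions depend on $Z$.

1. A state $y$ is *proper* if, for each $e$ it rejects, $Z_{y[e]}$ contains $0$ and all labels of $u_e(y)$.
2. $D_y$ is the tree of proper states $w\supseteq y$ which reject no $e\ge lh(y)$. Its root is $y$ if $y$ is proper, and it has no nodes otherwise.
3. Classes $A^i_y$ and $A_y$ are defined by
$$\begin{aligned}
A^0_y&=\{0\}\cup\bigcup_{z<y}Z_z,\\
A^{i+1}_y&=A^i_y\cup\big\{\langle i,z,e,u,w\rangle: z\le y,\ (u,w)\in\mathrm{Acc}\big(\mathrm{Sh}_e(A^i_z)\otimes D_z\big)\big\},\\
A_y&=\bigcup_iA^i_y.
\end{aligned}$$
4. A number $e$ is *certified at* $y$ if $\mathrm{Sh}_e(A_y)\otimes D_y$ is well founded.
5. A state $y$ is *legal* if it is proper and every accepted $e$ with $e+1<lh(y)$ is certified at $y$.
6. $\Gamma(Z)=\{(y,\ell): y\text{ is legal and }\ell\in A_y\}$.

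The most recent acceptance is exempt in clause 5. This makes the class $A_y$ available to the rejecting alternative before the acceptance has been justified.

Since $0\in A_y$, the support of $\Gamma(Z)$ is the class of legal states.

**Lemma 5.4.**

1. $\Gamma$ is a causal operation.
2. If $y'<y$, then $A^i_{y'}\subseteq A^i_y$.
3. If $y'$ extends $y$ by one entry and $e$ is certified at $y$, then $e$ is certified at $y'$.

**Proof.** (1) The family $(A^{i+1}_y)_y$ is obtained uniformly from $Z$ and $(A^i_y)_y$, by one inductive generation on a disjoint sum of trees. Recursion on $i$ and join give $(A_y)_y$. One more inductive generation gives the certificates. So $\Gamma$ is an operation.

The tree $D_y$ depends only on the classes $Z_{y[e]}$, and $y[e]<y$. By induction on $i$ and transitivity, $A^i_y$ depends only on $Z{\restriction}y$.

(2) This follows by induction on $i$ from transitivity.

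(3) Send $w\in D_{y'}$ to $\pi_y(w)$ with its last entry removed. This is a height preserving morphism $D_{y'}\to D_y$. Together with $A_{y'}\subseteq A_y$ it gives a morphism
$$\mathrm{Sh}_e(A_{y'})\otimes D_{y'}\to\mathrm{Sh}_e(A_y)\otimes D_y.\qquad\Box$$

### 5.2 Legal states are well founded

**Lemma 5.5.** If $Z$ is a partial solution for $\Gamma$, then the class $P$ of legal states is well founded.

**Proof.** Let $S=\mathrm{supp}(Z)$, and let
$$\Lambda=\{0\}\cup\big\{\langle i,z,e,u,w\rangle:(u,w)\in\mathrm{Acc}\big(\mathrm{Sh}_e(A^i_z)\otimes D_z\big)\big\}.$$
The class $\Lambda$ is well founded under $\prec$, being a disjoint sum of accessible parts. Induction on $z\in S$ gives $Z_z\subseteq A_z\subseteq\Lambda$. Hence $A_y\subseteq\Lambda$ for every state $y$.

The following statements hold, and each consists of implications between positive formulas.

- **(a)** If $y\in S$, $y'\in P$ and $y'\le y$, then $y'\in S$.
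- **(b)** Each $y\in P$ is a state. If it rejects $e$, then $y[e]\in S$ and all labels of $u_e(y)$ lie in $Z_{y[e]}$.
- **(c)** For states $y$, $0\in A^i_y\subseteq A^{i+1}_y\subseteq\Lambda$. If $z<y$, then $Z_z\subseteq A^0_y$ and $A^i_z\subseteq A^i_y$.
- **(d)** Let $y,y'\in P$ and $y\subseteq w\subseteq y'$. Let $y$ accept $e$, where $e+1<lh(y)$. If $u\in\mathrm{Sh}_e(A^i_y)$ and $lh(u)=lh(w)-lh(y)$, then $\langle i,y,e,u,\pi_y(w)\rangle\in A^{i+1}_y$.

Here (a) is exactness. For (d), the state $w$ is proper, so $\pi_y(w)\in D_y$. Since $e$ is certified at $y$, every node of $\mathrm{Sh}_e(A^i_y)\otimes D_y$ is accessible.

By Lemma 4.1 it suffices to derive $\mathrm{WF}(P,<)$ in $\Pi^1_1\text{-CA}$ from (a)–(d), $\mathrm{WF}(S,<)$ and $\mathrm{WF}(\Lambda,\prec)$. The rest of the proof is this classical derivation. In it $P,S,Z,\Lambda$ and the family $(A^i_y)$ are set parameters.

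Suppose that $y_0>y_1>\cdots$ in $P$. By (a) and $\mathrm{WF}(S)$, no $y_j$ lies in $S$. By (a) and (b), $y_{j+1}$ therefore extends no $y_j[e]$. Hence each $y_{j+1}$ properly extends $y_j$. Let $y_\infty$ be their union, and let $X$ be the set of numbers accepted by $y_\infty$.

For fixed $i$, the well-founded relations $A^i_{y_j}$ decrease under inclusion as $j$ increases. Let $j(i)$ be the first index at which their rank is minimal, and put $\tau_i=A^i_{y_{j(i)}}$. Then
$$\tau_i\le A^i_{y_j}\ \text{ for all }j,\qquad A^i_{y_j}\subseteq\tau_i\ \text{ for }j\ge j(i).$$
By (c), the $\tau_i$ are nonempty and well founded, and $\tau_i\le\tau_{i+1}$. We show that $(X,(\tau_i)_i)$ is a tower.

**(T1).** Let $e\notin X$. Choose $j\ge j(0)$ with $e<lh(y_j)$. By (b), $u_e(y_\infty)$ is a path through $\mathrm{Sh}_e(Z_{y_j[e]})$. By (c), $Z_{y_j[e]}\subseteq A^0_{y_j}\subseteq\tau_0$.

**(T2).** Let $e\in X$. Choose $j\ge j(i+1)$ with $e+1<lh(y_j)$, and put $y=y_j$. Let $w_h$ be the initial segment of $y_\infty$ of length $lh(y)+h$. By (d), the map
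$$u\mapsto\langle i,y,e,u,\pi_y(w_{lh(u)})\rangle$$
is a morphism $\mathrm{Sh}_e(A^i_y)\to A^{i+1}_y$. With Lemma 2.2(2) we get
$$\mathrm{Sh}_e(\tau_i)\le\mathrm{Sh}_e(A^i_y)\le A^{i+1}_y\subseteq\tau_{i+1}.$$

So $(\mathrm{Tow})$ holds, and (2) gives $\mathrm{WF}(\lhd)$. But the numbers $a_i$ in $y_\infty$ form an infinite $\lhd$-descending sequence, a contradiction. $\Box$

### 5.3 Discharging the acceptances

By Theorem 3.2 and Lemmas 5.4 and 5.5, there is a class $Z=\Gamma(Z)$ with well-founded support. Fix it. The legal states are then well founded under $<$, and $Z_y=A_y$ for each legal $y$.

**Lemma 5.6.** Let $y$ be legal, and suppose that *every* number accepted by $y$ is certified at $y$. Then $D_y$ is well founded.

**Proof.** We use induction on the legal state $y$. Let $n=lh(y)$, and let $y^0=y^\frown(0,c)$ be a child of the root in $D_y$. It suffices to show that $D_{y^0}$ is well founded. Put $y^1=y^\frown(1,c)$. Both $y^0$ and $y^1$ are states below $y$.

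By Lemma 5.4(3), every $e<n$ accepted by $y$ is certified at $y^0$ and at $y^1$. Since $y^0$ is proper, it is legal. Hence $Z_{y^0}=A_{y^0}$.

We have $y^1[n]=y^0$ and $0\in Z_{y^0}$, and $u_n(y^1)$ is empty. So $y^1$ is proper. It accepts the same numbers as $y$, and these are certified at $y^1$. By IH, $D_{y^1}$ is well founded.

A node of $D_{y^1}$ consists of a node of $D_{y^0}$ together with the additional sequence $u_n$, which is a node of $\mathrm{Sh}_n(Z_{y^0})$ of the same height. That is,
$$D_{y^1}\cong\mathrm{Sh}_n(A_{y^0})\otimes D_{y^0}.$$
So $n$ is certified at $y^0$. Now every number accepted by $y^0$ is certified at $y^0$. A second application of IH shows that $D_{y^0}$ is well founded. $\Box$

### 5.4 Proofs of Theorems 1.4 and 1.2

The empty state is legal and accepts nothing. By Lemma 5.6, $D_{\langle\rangle}$ is well founded. This tree is the tree of all finite $\lhd$-descending sequences. Induction on it shows that every number is $\lhd$-accessible. This proves Theorem 1.4. $\Box$

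The theory $\Pi^1_1\text{-CA}$ has full induction, so it proves uniform reflection for the finitely axiomatized theory $\Pi^1_1\text{-CA}_0$. In particular it proves that every finite conjunction of $\Pi^1_2$-theorems of $\Pi^1_1\text{-CA}_0$ is true. By Theorem 1.3, $\Pi^1_1\text{-CA}+(\mathrm{Tow})$ therefore proves uniform $\Pi^1_1$-reflection for $\mathsf U$. Theorem 1.2(1) now follows from Theorem 1.4.

Uniform $\Pi^0_2$-reflection for $\mathsf U$ is a sentence $\forall x\exists y\,R(x,y)$ provable in $\Pi^1_1\text{-CA}+(\mathrm{Tow})$. We may take $R$ primitive recursive and upward closed in $y$. Put $\langle x,y+1\rangle\lhd\langle x,y\rangle$ iff $\neg R(x,y)$. Then (2) holds, so $\mathsf T_0^i+\mathsf{MID}$ proves that each $\langle x,0\rangle$ is accessible. Since $R$ is decidable, induction on the accessible part yields $\exists y\,R(x,y)$. This proves Theorem 1.2(2). $\Box$

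**Corollary 5.7.** $\mathsf T_0^i+\mathsf{MID}$ proves the consistency of $\mathsf{ATR}_0^{\mathrm{set}}$ with a stable ordinal. It also proves the consistency of Kripke–Platek set theory with $\Pi_n$-reflection for all $n$.

**Proof.** The first assertion follows from Theorem 1.2 and Proposition 2.6. For the second, $L_{\mathbb S}\prec_{\Sigma_1}L_{\mathbb S+1}$ implies that $\mathbb S$ is $\Pi_n$-reflecting for every $n$, cf. [15]. $\Box$
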